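\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}

\newtheoremstyle{break}{}{}{\itshape}{}{\bfseries}{.}{\newline}{}
\theoremstyle{break}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}
\title{Stability of the spinor flow via Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Schiemanowski's theorem that the spinor flow, started near a Ricci flat metric with a parallel spinor, converges exponentially to such a pair. The optimal Łojasiewicz inequality is derived directly from the spectral gap of the Hodge Laplacian. No information on the critical set and no assumption on Killing fields is needed.
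\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a closed connected spin manifold of dimension $n\geq 3$. Let $\mc N$ be the space of smooth pairs $\Phi=(g,\varphi)$, where $g$ is a Riemannian metric and $\varphi\in\Gamma(\Sigma_gM)$ is a spinor field with $|\varphi|=1$. Ammann, Weiß and Witt \cite{AWW} introduced the energy
$$\mc E(g,\varphi)=\frac12\int_M|\nabla^g\varphi|^2\vol_g$$
and showed that its critical points are the pairs with $\nabla^g\varphi=0$. The metric of such a pair is Ricci flat. Writing $Q$ for the negative $L^2$ gradient of $\mc E$, the \emph{spinor flow} is the equation
$$\partial_t\Phi_t=Q(\Phi_t).$$
Our aim is a simple proof of the following stability theorem.

\begin{thm}\label{main}
Let $\bar\Phi=(\bar g,\bar\varphi)$ be a critical point of $\mc E$ and let $0<\alpha<1$. There are a $C^{2,\alpha}$ neighborhood $U\subset\mc N$ of $\bar\Phi$ and a constant $a>0$ such that, for every $\Phi_0\in U$, the spinor flow $\Phi_t$ exists for all $t\geq0$ and converges smoothly to a critical point $\Phi_\infty$. For every $k$, the $C^k$ distance from $\Phi_t$ to $\Phi_\infty$ is $O(e^{-at})$.
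\end{thm}

This contains the main theorem of Schiemanowski \cite[Theorem 1]{Sch}, in which $\bar g$ is assumed to have no Killing fields; see also the thesis \cite{Thesis}. By the Sobolev embedding it also contains the refinement in \cite{Sch} to $H^k$ neighborhoods with $k>\frac n2+5$. The second result of \cite{Sch}, on volume constrained minimizers, is a separate statement and is not treated here.

The proof in \cite{Sch} starts from the theorem of Ammann, Kröncke, Weiß and Witt \cite{AKWW} that $\mc E$ is Morse--Bott. That theorem rests on the structure theory of Ricci flat manifolds, the classification of their holonomy groups, and the unobstructedness results of Goto \cite{Goto} and Nordström \cite{Nor}. A slice theorem and the abstract inequality of Colding and Minicozzi \cite{CM} then yield the optimal Łojasiewicz inequality $\mc E\leq C\|Q\|_{L^2}^2$. Finally, convergence is deduced from estimates for a mapping flow in negative Sobolev norms. The other standard route to exponential convergence goes through the linearized flow, as in \cite{WW} for $G_2$-structures and in \cite{Ses,SW} for the Ricci flow. It also takes the integrability of infinitesimal deformations as input.

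We use none of these results. Instead we apply Hodge theory to the square $\varphi\otimes\varphi$, which is a collection of differential forms. One Dirac operator applied to the square gives a section whose norm controls $\nabla\varphi$. A second one gives an expression in $\Ric$ and $\nabla D\varphi$, where $D$ is the Dirac operator on spinors. Both are controlled by $Q$ up to quadratic terms. The outcome, valid on all of $\mc N$, is
$$\sqrt{\mu(g)}\,\|\nabla\varphi\|_{L^2}\leq C(n)\left(\|Q\|_{L^2}+\|\nabla\varphi\|_{L^4}^2\right),$$
where $\mu(g)$ is the smallest positive eigenvalue of the Hodge Laplacian. Near $\bar\Phi$ the last term can be absorbed, so the energy decays exponentially. By interpolation all covariant derivatives of $Q$ decay as well, and we integrate the spinor flow itself in time. A gauge is needed only for smoothing on time intervals of fixed length, which is why Killing fields play no role.

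Several ingredients have earlier sources. The formula (\ref{HW}) relating $Q$ to the Ricci tensor is due to He and Wang \cite[Section 3]{HW}. Twisted Dirac operators were used to study deformations of parallel spinors by Wang \cite{Wang} and by Dai, Wang and Wei \cite{DWW}, and the use of Hodge theory to remove obstructions is the theme of \cite{Goto}. The uniform lower bound for $\mu(g)$ is due to Dodziuk \cite{Dod}. Interpolating and then integrating in time goes back to Hamilton \cite{Ham}, and stability proofs for the Ricci flow based on Łojasiewicz inequalities appear in \cite{Has,HM}. The contribution of this note is the inequality displayed above, which we have not found in the literature, and the resulting proof of Theorem \ref{main}.

\section{The spinor flow and its gauged version}
We fix notation and state the facts from \cite{AWW} that we use. The elements of $\mc N$ are the sections of a fiber bundle over $M$, the universal bundle of unit spinors. For two metrics $g,g'$ there is a pointwise defined isometry $\hat B^g_{g'}:\Sigma_gM\to\Sigma_{g'}M$, depending smoothly on the metrics. It gives the splitting
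$$T_{(g,\varphi)}\mc N=\Gamma(\odot^2T^*M)\oplus\Gamma(\varphi^\perp).$$
Here and below, $\langle\cdot,\cdot\rangle$ is the \emph{real part} of the Hermitian product on spinors. Clifford multiplication by a vector $X$ is skew-adjoint and has square $-|X|^2$. We compute in an orthonormal frame $(e_i)$ which is parallel at the point under consideration, and we sum over repeated indices. The Dirac operator is $D=e_i\cdot\nabla_i$. The symbol $\|\cdot\|$ without a subscript denotes the $L^2$ norm of $g$.

A unit spinor satisfies
\begin{equation}\label{unit}
\begin{gathered}
\langle e_i\cdot\varphi,e_j\cdot\varphi\rangle=\delta_{ij},\qquad
\langle\varphi,\nabla_i\varphi\rangle=0,\\
\langle\varphi,\nabla_i\nabla_j\varphi\rangle=-\langle\nabla_i\varphi,\nabla_j\varphi\rangle.
\end{gathered}
\end{equation}
We also need the Lichnerowicz formula and the Ricci identity \cite{Fr}:
\begin{equation}\label{curv}
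D^2=\nabla^*\nabla+\tfrac14\scal,\qquad
e_i\cdot\nabla_i\nabla_j\varphi=\nabla_jD\varphi+\tfrac12\Ric(e_j)\cdot\varphi.
\end{equation}
The components of $Q=(Q_1,Q_2)$ are
\begin{equation}\label{Q}
\begin{aligned}
Q_1(e_j,e_k)&=\tfrac14\nabla_iT_{ijk}+\tfrac12\langle\nabla_j\varphi,\nabla_k\varphi\rangle-\tfrac14|\nabla\varphi|^2\delta_{jk},\\
Q_2&=-\nabla^*\nabla\varphi+|\nabla\varphi|^2\varphi,
\end{aligned}
\end{equation}
where $T_{ijk}$ is the symmetrization in $j$ and $k$ of $\langle(e_i\cdot e_j+\delta_{ij})\cdot\varphi,\nabla_k\varphi\rangle$. For every initial value in $\mc N$ the spinor flow has a unique maximal smooth solution \cite[Theorem B]{AWW}, and along it $\frac d{dt}\mc E=-\|Q\|^2$.

We call two pairs \emph{equivalent} if one is the pullback of the other by a smooth spin diffeomorphism $F$. Since $Q(F^*\Phi)=F^*Q(\Phi)$, pullback by a fixed $F$ takes solutions to solutions. The numbers $\mc E$, $\|Q\|$ and $\sup_M|\nabla^kQ|$, formed with the metric of the pair, agree for equivalent pairs.

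From now on $\bar\Phi=(\bar g,\bar\varphi)$ is a fixed critical point. The infinitesimal action of a vector field is $\tilde{\mc L}_X\Phi=(\mc L_Xg,\nabla_X\varphi-\frac14dX^\flat\cdot\varphi)$. With $\delta_{\bar g}$ the negative of the divergence, put
$$X(g)=-2(\delta_{\bar g}g)^\sharp,\qquad \tilde Q(\Phi)=Q(\Phi)+\tilde{\mc L}_{X(g)}\Phi.$$
Then $\tilde Q(\bar\Phi)=0$. The symbol computation behind short time existence in \cite{AWW} says that the linearization of $\tilde Q$ at $\bar\Phi$ is strongly elliptic, with the sign that makes the \emph{gauged flow} $\partial_t\tilde\Phi_t=\tilde Q(\tilde\Phi_t)$ parabolic. Given a smooth gauged flow, solve the ordinary differential equation $\partial_tf_t=-X(\tilde g_t)\circ f_t$ with $f_0=\id$, and lift $f_t$ to spin diffeomorphisms $F_t$ with $F_0=\id$. Then $F_t^*\tilde\Phi_t$ is the spinor flow with the same initial value. So the two flows are equivalent at each time.

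\section{Analytical setup}
Let $E=\odot^2T^*M\oplus\bar\varphi^\perp$, with the metric and the connection $\bar\nabla$ induced by $\bar g$. We parametrize the pairs near $\bar\Phi$ by sections $u=(h,\psi)$ of $E$ with $|u|\leq\frac12$, using
$$\Xi(u)=\left(\bar g+h,\ \hat B^{\bar g}_{\bar g+h}\big(\sqrt{1-|\psi|^2}\,\bar\varphi+\psi\big)\right).$$
Neighborhoods of $\bar\Phi$ are defined by the $C^k$ and $C^{2,\alpha}$ norms of $u$.

For nonintegral $l>0$ let $\mc C^l[s,2]$ denote the parabolic Hölder space $C^{l,l/2}$ on $M\times[s,2]$. We quote the Schauder theory of linear parabolic systems; see \cite[Chapter VII]{LSU} and \cite{Schlag}.

\begin{thm}\label{schauder}
Let $A_t$ be a uniformly strongly elliptic linear operator of second order on $E$, with coefficients in $\mc C^l[0,2]$. Then $v\mapsto(\partial_tv-A_tv,v_0)$ is an isomorphism from $\mc C^{l+2}[0,2]$ onto $\mc C^l[0,2]\times C^{l+2}(M,E)$. For $0\leq s<s'<2$, solutions of $\partial_tv=A_tv$ satisfy
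$$\|v\|_{\mc C^{l+2}[s',2]}\leq C\sup_{M\times[s,2]}|v|,$$
where $C$ depends on $A_t$ only through the ellipticity constant and the $\mc C^l[s,2]$ norms of the coefficients.
\end{thm}

Its only use is the following standard consequence, of which versions appear in \cite{WW,Sch}.

\begin{lemma}[Smoothing]\label{smoothing}
There are constants $\varepsilon_0>0$ and $C_k$ with the following property. Suppose $\Phi_0\in\mc N$ is equivalent to $\Xi(v_0)$ with $\|v_0\|_{C^{2,\alpha}}\leq\varepsilon_0$. Then the spinor flow exists on $[0,2]$, and for $t\in[1,2]$ the pair $\Phi_t$ is equivalent to a pair $\Xi(v_t)$ with
$$\|v_t\|_{C^k}\leq C_k\|v_0\|_{C^{2,\alpha}}\quad\text{for all }k.$$
\end{lemma}
\begin{proof}
It suffices to prove existence and the estimate for the gauged flow $\Xi(v_t)$ starting at $\Xi(v_0)$. By (\ref{Q}) its equation has the form
$$\partial_tv=P(v)=p_2(x,v)\bar\nabla^2v+p(x,v,\bar\nabla v),$$
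with $p_2$ and $p$ smooth and $p(x,0,0)=0$. The map $v\mapsto(\partial_tv-P(v),v_0)$ is $C^1$ from a neighborhood of $0$ in $\mc C^{2+\alpha}[0,2]$ to $\mc C^\alpha[0,2]\times C^{2,\alpha}$. Its derivative at $0$ is invertible by Theorem \ref{schauder}. The inverse function theorem therefore gives, for small $v_0$, a solution with
$$\|v\|_{\mc C^{2+\alpha}[0,2]}\leq C\|v_0\|_{C^{2,\alpha}}.$$

Since $p(x,0,0)=0$, we may regard the equation as a homogeneous linear system $\partial_tv=A_tv$ whose coefficients are smooth functions of $(x,v,\bar\nabla v)$. For small $\varepsilon_0$ it is uniformly parabolic. If $v$ is bounded in $\mc C^{l+1}$, the coefficients are bounded in $\mc C^l$, so each application of Theorem \ref{schauder} gains one derivative. As $v_0$ is smooth, iterating the first assertion shows that $v$ is smooth on $M\times[0,2]$. Iterating the second on the intervals $[1-2^{-j},2]$ gives the estimate.
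\end{proof}

\section{The Łojasiewicz inequality}
Let $\mu(g)$ be the smallest positive eigenvalue of the Hodge Laplacian $\Delta$ of $g$ on forms of all degrees. The results of this section are the following.

\begin{prop}\label{key}
There is a constant $C$, depending only on $n$, such that every $\Phi=(g,\varphi)\in\mc N$ satisfies
$$\sqrt{\mu(g)}\,\|\nabla\varphi\|\leq C\left(\|Q(\Phi)\|+\|\nabla\varphi\|_{L^4}^2\right).$$
\end{prop}

\begin{cor}[Optimal Łojasiewicz inequality]\label{loj}
There is $a>0$ such that $4a\,\mc E(\Phi)\leq\|Q(\Phi)\|^2$ for all $\Phi$ in a $C^1$ neighborhood of $\bar\Phi$.
\end{cor}

We prepare the proofs with two lemmas. Until the proof of the corollary, $C$ denotes constants depending only on $n$. We write $\equiv$ for equality up to terms bounded pointwise by $C|\nabla\varphi|^2$, and we abbreviate
$$q=\|Q(\Phi)\|+\|\nabla\varphi\|_{L^4}^2.$$

\begin{lemma}\label{ricci}
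Every $\Phi\in\mc N$ satisfies $\|\Ric\|+\|\nabla D\varphi\|\leq Cq$.
\end{lemma}
\begin{proof}
By (\ref{unit}) and (\ref{curv}),
\begin{align*}
\nabla_i\langle(e_i\cdot e_j+\delta_{ij})\cdot\varphi,\nabla_k\varphi\rangle
&\equiv-\langle e_j\cdot\varphi,e_i\cdot\nabla_i\nabla_k\varphi\rangle\\
&=-\langle e_j\cdot\varphi,\nabla_kD\varphi\rangle-\tfrac12\Ric_{jk}.
\end{align*}
Inserting this into (\ref{Q}) gives
\begin{equation}\label{HW}
-8Q_1(e_j,e_k)\equiv\Ric_{jk}+\langle e_j\cdot\varphi,\nabla_kD\varphi\rangle+\langle e_k\cdot\varphi,\nabla_jD\varphi\rangle.
\end{equation}
The Lichnerowicz formula and (\ref{unit}) show that $\langle\varphi,D^2\varphi\rangle\equiv\frac14\scal$. So the trace of (\ref{HW}) reads
$$-8\tr Q_1\equiv\scal-2\langle\varphi,D^2\varphi\rangle\equiv\tfrac12\scal.$$
Hence $\|\scal\|\leq Cq$. Since $D^2\varphi\equiv-Q_2+\frac14\scal\varphi$, also $\|D^2\varphi\|\leq Cq$. Now apply the Lichnerowicz formula to $D\varphi$:
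$$\|\nabla D\varphi\|^2=\|D^2\varphi\|^2-\frac14\int_M\scal|D\varphi|^2\vol_g
\leq Cq^2+C\|\scal\|\,\|\nabla\varphi\|_{L^4}^2\leq Cq^2.$$
The bound for $\Ric$ follows from this and (\ref{HW}).
\end{proof}

Consider the bundle $W=\Sigma_gM\otimes_\R\Sigma_gM$. We take the tensor product over $\R$ because the spinors $e_j\cdot\varphi$ are orthonormal over $\R$ but may be linearly dependent over $\C$. The bundle $W$ carries two formally self-adjoint Dirac operators,
$$D_1=(e_i\otimes1)\nabla_i,\qquad D_2=(1\otimes e_i)\nabla_i.$$

\begin{lemma}\label{gap}
Every $\omega\in\Gamma(W)$ satisfies $\sqrt{\mu(g)}\,\|D_2\omega\|\leq\|D_1D_2\omega\|$.
\end{lemma}
\begin{proof}
Identify $W$ with $\End_\R(\Sigma_gM)$ by $\chi\otimes\psi\mapsto\langle\cdot,\psi\rangle\chi$. Then $e_i\otimes1$ is composition with $e_i$ on the left, and $1\otimes e_i$ is composition with $-e_i$ on the right.

Identify the bundle $\Lambda$ of complex forms with the complex Clifford bundle. Clifford multiplication $\rho:\Lambda\to\End_\C(\Sigma_gM)$ is surjective. In every dimension the spinor module has an antilinear automorphism $J$ that either commutes with all real vectors or anticommutes with all of them \cite[Section 1.7]{Fr}. It commutes with $\Spin(n)$ and so defines a parallel automorphism of $\Sigma_gM$. A real linear map is the sum of a complex linear and an antilinear one. Therefore the parallel map
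$$\pi:\Lambda\oplus\Lambda\to W,\qquad\pi(\sigma,\tau)=\rho(\sigma)+\rho(\tau)J,$$
is surjective.

The operators $D_L\sigma=e_i\cdot\nabla_i\sigma$ and $D_R\sigma=(\nabla_i\sigma)\cdot e_i$ on $\Lambda$ both have square $\Delta$, see \cite[Theorem II.5.12]{LM}. By construction,
$$D_1\pi(\sigma,\tau)=\pi(D_L\sigma,D_L\tau),\qquad D_2\pi(\sigma,\tau)=-\pi(D_R\sigma,\pm D_R\tau).$$
Thus $D_1^2\pi=D_2^2\pi=\pi\Delta$, and taking adjoints gives $\pi^*D_1^2=\pi^*D_2^2=\Delta\pi^*$. Since $\pi^*$ is injective, $D_1^2=D_2^2$, and every eigenvalue of this operator is an eigenvalue of $\Delta$. The section $\eta=D_2\omega$ is orthogonal to $\ker D_2=\ker D_1^2$. Hence
$$\|D_1\eta\|^2=(D_1^2\eta,\eta)_{L^2}\geq\mu(g)\|\eta\|^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put
$$\eta=D_2(\varphi\otimes\varphi)=\nabla_j\varphi\otimes e_j\cdot\varphi+\varphi\otimes D\varphi.$$
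By (\ref{unit}) the $n+1$ summands are mutually orthogonal, and
$$|\eta|^2=|\nabla\varphi|^2+|D\varphi|^2.$$
Differentiating once more and using (\ref{curv}), we find
$$D_1\eta\equiv\left(\nabla_jD\varphi+\tfrac12\Ric(e_j)\cdot\varphi\right)\otimes e_j\cdot\varphi+e_i\cdot\varphi\otimes\nabla_iD\varphi.$$
Lemmas \ref{gap} and \ref{ricci} now give
$$\sqrt{\mu(g)}\,\|\nabla\varphi\|\leq\sqrt{\mu(g)}\,\|\eta\|\leq\|D_1\eta\|\leq Cq.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{loj}]
We first bound $\mu(g)$ from below, following \cite{Dod}. By the Hodge decomposition, $\mu(g)$ is the smallest eigenvalue of $\Delta$ on coexact forms, and the primitive of least norm of an exact form is the coexact one. So $\mu(g)^{-1/2}$ is the least constant $K$ such that every exact form $\tau$ has a primitive $\sigma$ with $\|\sigma\|\leq K\|\tau\|$. This description involves $g$ only through the $L^2$ norms. Consequently there is $\mu_0>0$ with $\mu(g)\geq\mu_0$ whenever $\frac12\bar g\leq g\leq2\bar g$.

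Next, $\|\nabla\varphi\|_{L^4}^2\leq\sup_M|\nabla\varphi|\cdot\|\nabla\varphi\|$. As $\bar\varphi$ is parallel, there is a $C^1$ neighborhood of $\bar\Phi$ on which $\mu(g)\geq\mu_0$ and $C\sup_M|\nabla\varphi|\leq\frac12\sqrt{\mu_0}$, with $C$ from Proposition \ref{key}. There the proposition yields $\sqrt{\mu_0}\,\|\nabla\varphi\|\leq2C\|Q\|$.
\end{proof}

\section{Smooth convergence of the flow}
Two short lemmas turn decay of the energy into decay of the velocity. The first bounds the covariant derivatives of $Q$, and the second converts these into derivatives in the fixed chart $\Xi$.

\begin{lemma}[Gradient estimates]\label{decay}
If $\varepsilon_0$ is small enough, the flow in Lemma \ref{smoothing} satisfies, for $t\in[1,2]$ and all $k$,
\begin{equation}\label{two}
\frac d{dt}\mc E(\Phi_t)\leq-4a\,\mc E(\Phi_t),\qquad\sup_M|\nabla^kQ(\Phi_t)|\leq C'_k\,\mc E(\Phi_t)^{1/4}.
\end{equation}
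The constants $a$ and $C'_k$ do not depend on the solution.
\end{lemma}
\begin{proof}
The quantities $\mc E$, $\|Q\|$ and $\sup_M|\nabla^kQ|$ may be computed for the equivalent pair $(g,\varphi)=\Xi(v_t)$. For small $\varepsilon_0$ this pair lies in the neighborhood of Corollary \ref{loj}, which gives the first inequality.

Since $v_t$ is uniformly bounded in every $C^k$ norm, $\nabla\varphi$ is uniformly bounded in every Sobolev norm, and the Sobolev and interpolation inequalities for $g$ hold with uniform constants. Each term of (\ref{Q}) contains a factor $\nabla\varphi$ or $\nabla^2\varphi$. For an integer $m>k+1+\frac n2$ we therefore get
\begin{align*}
\sup_M|\nabla^kQ|&\leq C\|\nabla\varphi\|_{C^{k+1}}\leq C\|\nabla\varphi\|_{H^m}\\
&\leq C\|\nabla\varphi\|^{1/2}\|\nabla\varphi\|_{H^{2m}}^{1/2}\leq C'_k\,\mc E^{1/4}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}[Velocity in the chart]\label{chart}
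Let $\Xi(u_t)$ be a spinor flow with $|u_t|\leq\frac12$, and let $k\geq1$. Then
$$\|\partial_tu_t\|_{C^k}\leq K\,(1+\|u_t\|_{C^k})\sum_{j\leq k}\sup_M|\nabla^jQ|,$$
where $K$ depends only on $\bar\Phi$, $k$ and an upper bound for $\|u_t\|_{C^{k-1}}$.
\end{lemma}
\begin{proof}
Work in local coordinates, and trivialize $\Sigma_gM$ by $\hat B^{\bar g}_g$ and a fixed local frame of $\Sigma_{\bar g}M$. Then $\partial_tu=A(x,u)Q$ for a smooth matrix $A$. Moreover $\nabla=\partial+\Gamma$, where $\Gamma$ is smooth in $(x,u)$ and affine in $\partial u$. Give $\partial^iu$ the weight $i$. By induction on $k$, the derivative $\partial^k\partial_tu$ is a linear combination of the components of $Q,\dots,\nabla^kQ$. Its coefficients are polynomials of weight at most $k$ in $\partial u,\dots,\partial^ku$, depending smoothly on $(x,u)$. Such a polynomial is affine in $\partial^ku$, and the estimate follows.
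\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\varepsilon_0$ as in Lemma \ref{decay}. Choose $r\in(0,\frac12)$ such that $\|u\|_{C^3}\leq r$ implies $\|u\|_{C^{2,\alpha}}\leq\varepsilon_0$. Let $\Phi_0=\Xi(v_0)$ with $\|v_0\|_{C^{2,\alpha}}<\varepsilon$, where $\varepsilon\leq\varepsilon_0$ will be chosen small. Then $\mc E(\Phi_0)\leq C\varepsilon^2$.

By Lemma \ref{smoothing}, after pulling back the entire solution by one fixed spin diffeomorphism we may assume
$$\Phi_1=\Xi(u_1),\qquad\|u_1\|_{C^3}\leq C_3\varepsilon<r.$$
This pullback affects neither smooth convergence nor its rate. Let $[1,t_*)$ be the maximal interval on which the solution exists and has the form $\Xi(u_t)$ with $\|u_t\|_{C^3}<r$.

Lemmas \ref{smoothing} and \ref{decay} apply with initial time $0$ and with every initial time in $[1,t_*)$. Hence the solution exists on $[0,t_*+2)$ and satisfies (\ref{two}) on $[1,t_*+2)$. The first inequality in (\ref{two}) gives $\mc E(\Phi_t)\leq C\varepsilon^2e^{-4at}$ on this interval, and the second then gives
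\begin{equation}\label{exp}
\sup_M|\nabla^kQ(\Phi_t)|\leq C''_k\,\varepsilon^{1/2}e^{-at}.
\end{equation}
The constants are independent of $\varepsilon$, $t_*$ and the solution. Lemma \ref{chart} with $k=3$ now shows that, for $t\in[1,t_*)$,
$$\|u_t\|_{C^3}\leq C_3\varepsilon+C\varepsilon^{1/2}\int_1^\infty e^{-as}\,ds.$$
Fix $\varepsilon$ so small that the right hand side is at most $r/2$. If $t_*$ were finite, the solution would extend smoothly past $t_*$ with $\|u_t\|_{C^3}<r$, contradicting maximality. So $t_*=\infty$.

Let $k\geq4$ and suppose that $u_t$ is bounded in $C^{k-1}$ on $[1,\infty)$. By Lemma \ref{chart} and (\ref{exp}),
$$\|u_t\|_{C^k}\leq\|u_1\|_{C^k}+C\int_1^te^{-as}(1+\|u_s\|_{C^k})\,ds,$$
so $u_t$ is bounded in $C^k$ by Gronwall's inequality. By induction $u_t$ is bounded in every $C^k$. Applying Lemma \ref{chart} and (\ref{exp}) once more, we obtain $\|\partial_tu_t\|_{C^k}=O(e^{-at})$ for every $k$. Thus $u_t$ converges to a smooth section $u_\infty$, with $\|u_t-u_\infty\|_{C^k}=O(e^{-at})$. The limit $\Phi_\infty=\Xi(u_\infty)$ has energy zero and is therefore a critical point.
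\end{proof}

\end{document}
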